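# Quickest detection of a Wiener disorder with a convex delay penalty

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Brownian motion acquires a drift at an unobserved exponential time. We seek an alarm that balances the probability of a false alarm against a non-linear penalty for the delay, a formulation introduced by Shiryaev (1964). We solve this problem for every continuously differentiable, strictly increasing convex penalty of polynomial growth. In particular, we minimise the $p$-th moment of the delay, for any real $p>1$, at any false alarm probability $\alpha$. The optimal alarm is unique. It is the first time the posterior marginal penalty reaches a continuous boundary, and this boundary is the unique solution of a non-linear integral equation. For the $p$-th moment, the alarm needs exactly $p$ statistics if $p$ is an integer, and no finite number of smooth statistics suffices otherwise. Shiryaev's threshold rule is therefore never optimal when $p>1$, and we find the sharp asymptotics of its loss as $\alpha\downarrow0$.

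## 1. Introduction

In quality control, surveillance and finance, one monitors a noisy signal in order to react soon after its law changes. The classical theory charges the same amount for every unit of delay. However, an undetected fault often does more harm per unit time as it grows older. One may also wish to control a higher moment of the delay in order to make long delays unlikely. Both considerations lead to convex penalties.

We work with the standard model
$$X_t=\mu(t-\theta)^++B_t,\qquad t\ge0,$$
where $\mu>0$, $B$ is a Brownian motion, and $\theta$ is independent of $B$ and exponential with rate $\lambda$. Given a penalty $g$ and $k>0$, the Bayes problem is to minimise
$$R_k(\tau)=k\,\mathbb P(\tau<\theta)+\mathbb E\,g((\tau-\theta)^+)\tag{1.1}$$
over the stopping times of $X$. For $\alpha\in(0,1)$, its constrained form is
$$\text{minimise }\ \mathbb E\,g((\tau-\theta)^+)\quad\text{subject to}\quad\mathbb P(\tau<\theta)\le\alpha.\tag{1.2}$$
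By lack of memory, (1.1) equals $\mathbb E|\tau-\theta|^p$ when $g(a)=a^p$ and $k=\Gamma(p+1)\lambda^{-p}$. So the $L^p$ optimal prediction of $\theta$ is a special case.

For linear $g$ it is optimal to stop when the posterior probability of a change reaches a constant (Shiryaev, 1963; Peskir and Shiryaev, 2006, Section 22). Non-linear penalties were introduced by Shiryaev (1964), who constructed Markovian sufficient statistics and returned to the question in Shiryaev (2008). The exponential penalty still gives a one-dimensional problem, solved by Poor (1998) in discrete time and by Beibel (2000) for Brownian motion. Dayanik (2010) treated polynomial penalties for compound Poisson observations, where the statistic is finite-dimensional and piecewise deterministic. Gapeev and Shiryaev (2013) studied linear and exponential penalties for diffusions, and remarked that non-integer powers lead to an infinite-dimensional statistic. Liang (2026) compared the optimal rules for different penalties without determining them.

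For higher moments of the delay, Shiryaev's rule is optimal to first order as $\alpha\downarrow0$ (Tartakovsky and Veeravalli, 2005; Baron and Tartakovsky, 2006). We know of no exact solution of the Wiener problem for any power $p>1$, including $p=2$.

Put $q=\lambda+\mu^2/2$. We prove three results.

1. Problems (1.1) and (1.2) have unique solutions. The alarm is raised when the posterior marginal penalty, measured in odds, reaches a boundary with values in $[\lambda k,qk]$. An integral equation determines this boundary uniquely (Theorems 3.2 and 4.5). We do not obtain a closed form for it.
2. For $g(a)=a^p$, the least number of smooth statistics that can carry the optimal rule is $p$ for integer $p$, and is infinite otherwise (Theorem 6.1).
3. The $L^p$ norm of the delay of Shiryaev's rule exceeds the optimum by $(1+o(1))(p-1)^2\mu^2/(2q^2\log(1/\alpha))$ (Theorem 6.2).

The state process is in general infinite-dimensional and is driven by a single Brownian motion. The usual route to an integral equation, through smooth fit and a change-of-variable formula (see e.g. Johnson and Peskir, 2017), is therefore not directly available. We use an order property instead: a state that strictly dominates a stopping state is interior to the stopping set.

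The paper is organised as follows. Section 2 introduces the state process. Section 3 reduces the detection problem to optimal stopping and states its solution. Section 4 describes the stopping set, and Section 5 proves the characterisation of its boundary. Section 6 treats power penalties. The asymptotic estimates are in the Appendix.

## 2. Preliminaries

Throughout, $g$ is convex and $C^1$ on $[0,\infty)$, with $g(0)=0$, $g'>0$ on $(0,\infty)$, and $g'(a)=o(a^r)$ as $a\to\infty$ for some $r>0$. The letter $C$ denotes constants that may change from line to line.

Stopping times refer to the right-continuous canonical filtration $(\mathcal F_t)$ of $X$. Let $\mathbb P^\infty$ be Wiener measure, and let $\mathbb P^0$ be the law of Brownian motion with drift $\mu$. On a bounded time interval, both charge every non-empty open set of paths. Define
$$Y_t=\mu X_t+(\lambda-\mu^2/2)t,\qquad Z_t=e^{Y_t}.$$
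Under $\mathbb P^0$ the process $Y$ has drift $q$. The density of $\mathbb P^0$ with respect to $\mathbb P^\infty$ on $\mathcal F_t$ is $e^{-\lambda t}Z_t$. Hence, for every stopping time $\tau$,
$$\mathbb E^\infty[e^{-\lambda t}Z_t;\tau>t]=\mathbb P^0(\tau>t),\qquad \mathbb E^\infty e^{-\lambda\tau}=\mathbb E^0[e^{-Y_\tau};\tau<\infty].\tag{2.1}$$
For $A\in\mathcal F_t$ and $u\le t$, Girsanov's theorem gives
$$\mathbb P(A,\theta>t)=e^{-\lambda t}\mathbb P^\infty(A),\qquad \mathbb P(A,\theta\in du)=e^{-\lambda t}\,\mathbb E^\infty[\lambda Z_t/Z_u;A]\,du.\tag{2.2}$$
The posterior odds of a change are thus $\Phi_t=\lambda\int_0^tZ_tZ_u^{-1}du$, and $\mathbb P(\theta>\tau\mid\mathcal F_\tau)=1/(1+\Phi_\tau)$ for finite $\tau$.

Consider the separable Banach space of continuous functions $f$ on $[0,\infty)$ with $f(s)=o(s^r)$ at infinity, normed by $\|f\|=\sup_s|f(s)|(1+s)^{-r}$. In it, fix a closed convex cone $\mathcal K$ of non-negative, non-decreasing functions that contains $g'$ and is invariant under the shifts $f\mapsto f(t+\cdot)$. The cone of all such functions is one choice. Topological terms are relative to $\mathcal K$, and functions are ordered pointwise. For $f\in\mathcal K$ put
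$$F^f_t(s)=Z_tf(t+s)+\lambda\int_0^tg'(t-u+s)\frac{Z_t}{Z_u}\,du.\tag{2.3}$$
By (2.2),
$$F^0_t(s)=(1+\Phi_t)\,\mathbb E[g'(t+s-\theta)\mathbf 1_{\{\theta\le t\}}\mid\mathcal F_t].$$
So $F_t^0$ records the future marginal penalty due to changes that may already have occurred. We write $\Psi_t=F^0_t(0)$.

The element $F^f_t$ lies in $\mathcal K$ and is jointly continuous in $t$, $f$ and the path of $X$. Restarting (2.3) from $F_t^f$ with the increments of $X$ after $t$ reproduces $F^f_{t+\cdot}$. Hence $F$ is a continuous strong Markov process under $\mathbb P^\infty$. It is increasing in $f$, and
$$F^f_t\ge Z_tf,\qquad \mathbb E^\infty\sup_{t\le T}\|F^f_t\|\le C_T(1+\|f\|).\tag{2.4}$$
The first inequality holds because $f$ is non-decreasing.

**Lemma 2.1.** *Let $f\in\mathcal K$.*

*(i) Along the path for which $Y_t=-nt$, we have $\sup_{t\le T}\|F^f_t-e^{-nt}f\|\to0$ as $n\to\infty$.*

*(ii) The time $\sigma_k=\inf\{t:\Psi_t\ge qk\}$ is a.s. finite under $\mathbb P^\infty$, $\mathbb P^0$ and $\mathbb P$. There is $\varrho<1$ such that every stopping time $\tau\le\sigma_k$ satisfies*
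$$\mathbb P^0(\tau>n+1)\le\varrho^n\,\mathbb P^0(\tau>1),\qquad n\ge0.$$

*Proof.* The norm in (i) is at most $e^{-nt}\|f(t+\cdot)-f\|+C_T/n$, and shifts are strongly continuous.

For (ii), note that
$$\Psi_{j+1}\ge\xi_j:=\lambda\int_j^{j+1}g'(j+1-u)\frac{Z_{j+1}}{Z_u}\,du.$$
Under $\mathbb P^\infty$ or $\mathbb P^0$, the $\xi_j$ are i.i.d. with unbounded support, and $\xi_j$ is independent of $\mathcal F_j$. The same holds under $\mathbb P$, given $\theta$, for $j\ge\theta$. This proves finiteness. The estimate holds with $\varrho=\mathbb P^0(\xi_0<qk)$. ∎

## 3. Optimal detection problem

Put $H(f)=f(0)-\lambda k$ and define
$$J(f,\tau)=\mathbb E^\infty\int_0^\tau e^{-\lambda t}H(F^f_t)\,dt\in[-k,\infty],\qquad V(f)=\inf_\tau J(f,\tau).\tag{3.1}$$
By (2.1) and (2.3),
$$J(f,\tau)=J(0,\tau)+\int_0^\infty f(t)\,\mathbb P^0(\tau>t)\,dt.\tag{3.2}$$
The following reduction is standard; compare Liang (2026, Section 5.3).

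**Lemma 3.1.** *For every stopping time, $R_k(\tau)=k+J(0,\tau)$.*

*Proof.* By (2.2),
$$\mathbb P(\tau<\theta)=\mathbb E^\infty e^{-\lambda\tau}=1-\lambda\,\mathbb E^\infty\int_0^\tau e^{-\lambda t}dt.$$
Also $g((\tau-\theta)^+)=\int_0^\tau g'(t-\theta)\mathbf 1_{\{\theta\le t\}}dt$. Fubini's theorem and (2.2), with $A=\{\tau>t\}$, show that its expectation is $\mathbb E^\infty\int_0^\tau e^{-\lambda t}\Psi_t\,dt$. ∎

Let $\mathcal N=\{f\in\mathcal K:f(0)=1\}$. Note that $\Psi_t>0$ for $t>0$.

**Theorem 3.2.** *For each $k>0$ there is a continuous, non-increasing function $b:\mathcal N\to[\lambda k,qk]$, with $1/b$ concave, such that*
$$\tau_k=\inf\{t>0:\Psi_t\ge b(F^0_t/\Psi_t)\}$$
*is the a.s. unique minimiser of (1.1). For each $\alpha\in(0,1)$ there is $k$ with $\mathbb P(\tau_k<\theta)=\alpha$, and this $\tau_k$ is the a.s. unique solution of (1.2).*

The function $b$ is characterised in Theorem 4.5. The proof of Theorem 3.2 is completed at the end of Section 5.

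## 4. Solution to the optimal stopping problem

Write $D=\{f:V(f)=0\}$ for the stopping set and $\mathcal C=\mathcal K\setminus D$ for the continuation set.

**Lemma 4.1.** *The function $V$ is concave, non-decreasing and Lipschitz, and $-k\le V\le0$. Moreover,*
$$\{f:f(0)\ge qk\}\subset D\subset\{f:f(0)\ge\lambda k\}.\tag{4.1}$$

*Proof.* The bounds are immediate, and (3.2) gives concavity and monotonicity. If $f(0)<\lambda k$, waiting until $H(F_t^f)\ge0$ has strictly negative cost.

Suppose $f(0)\ge qk$. For bounded $\tau$, equations (3.2) and (2.1) and Wald's identity give
$$J(f,\tau)\ge qk\,\mathbb E^0\tau+k\,\mathbb E^\infty e^{-\lambda\tau}-k=k\,\mathbb E^0[Y_\tau+e^{-Y_\tau}-1]\ge0.$$
Monotone convergence extends this to all $\tau$, which proves (4.1).

Since $F^f_{\sigma_k}(0)\ge qk$, the strong Markov property now gives $J(f,\tau\wedge\sigma_k)\le J(f,\tau)$. We may thus restrict (3.1) to $\tau\le\sigma_k$. By (3.2), the corresponding functions $J(\cdot,\tau)$ share the Lipschitz constant $\int_0^\infty(1+t)^r\,\mathbb P^0(\sigma_k>t)\,dt$, which is finite by Lemma 2.1(ii). ∎

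It follows that $D$ is closed and convex, and contains every element of $\mathcal K$ that dominates one of its members.

The cost accumulated before $F^f_t(0)$ reaches $qk$ is bounded. Separability and the common Lipschitz constant permit a measurable choice of nearly optimal rules. General optimal stopping theory (Peskir and Shiryaev, 2006, Section 2) therefore applies. It shows that $\tau_D=\inf\{t\ge0:F^f_t\in D\}\le\sigma_k$ is optimal, that
$$M_t=e^{-\lambda t}V(F^f_t)+\int_0^te^{-\lambda s}H(F^f_s)\,ds\tag{4.2}$$
is a $\mathbb P^\infty$-submartingale, and that $M_{t\wedge\tau_D}$ is a martingale.

The next lemma takes the place of regularity theory. It does not follow from monotonicity alone, because a small perturbation of $f$ in norm may fall below $\tilde f$ at large arguments.

**Lemma 4.2.** *If $\tilde f\in D$, $f\in\mathcal K$ and $f(s)>\tilde f(s)$ for all $s\ge0$, then $f\in\operatorname{int}D$.*

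*Proof.* Suppose that $f_n\in\mathcal C$ and $f_n\to f$. Let $\tau_n\le\sigma_k$ be optimal for $f_n$. There is $c>0$ such that $f_n-\tilde f\ge c$ on $[0,1]$ for large $n$. For all $t$ we have $f_n(t)-\tilde f(t)\ge-\|f_n-f\|(1+t)^r$. Since $J(\tilde f,\tau_n)\ge0$, equation (3.2) and Lemma 2.1(ii) give
$$V(f_n)\ge\int_0^\infty(f_n-\tilde f)(t)\,\mathbb P^0(\tau_n>t)\,dt\ge\big(c-C\|f_n-f\|\big)\,\mathbb P^0(\tau_n>1).$$
The right-hand side is eventually non-negative, which contradicts $V(f_n)<0$. ∎

For $f\in\mathcal N$ define $b(f)=\inf\{w>0:wf\in D\}$. For any $c:\mathcal N\to(0,\infty)$ write
$$D_c=\{f\in\mathcal K:f(0)>0,\ f(0)\ge c(f/f(0))\}.$$

**Lemma 4.3.** *We have $D=D_b$. The function $b$ is continuous and non-increasing, takes values in $[\lambda k,qk]$, and has a concave reciprocal.*

*Proof.* The identity, the bounds and monotonicity follow from Lemma 4.1. Since $D$ is closed, $b$ is lower semicontinuous. By Lemma 4.2, $wf\in\operatorname{int}D$ whenever $w>b(f)$, so $b$ is also upper semicontinuous.

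Let $f=\gamma f_1+(1-\gamma)f_2$ and $w^{-1}=\gamma/b(f_1)+(1-\gamma)/b(f_2)$, where $\gamma\in[0,1]$. Then $wf$ is a convex combination of $b(f_1)f_1$ and $b(f_2)f_2$. Hence $b(f)\le w$. ∎

**Lemma 4.4.** *(i) If $f\in\mathcal C$ and $T>0$, then $\{\tau_D>T\}$ is a non-empty open set of paths on $[0,T]$.*

*(ii) For all $f\in\mathcal K$ and $t>0$, we have $\mathbb P^\infty(F^f_t\in\partial D)=0$.*

*Proof.* (i) Openness follows from continuity. The compact segment $\{wf:0\le w\le1\}$ lies in the open set $\mathcal C$. So Lemma 2.1(i) provides a path with $\tau_D>T$.

(ii) On $[0,t]$ write $X_u=X^\circ_u+\zeta u$, where $\zeta=X_t/t$ is Gaussian and independent of the bridge $X^\circ$. Fix $X^\circ$. By (2.3), $F^f_t(s)$ is strictly increasing in $\zeta$ for every $s$. By Lemma 4.2, at most one value of $\zeta$ puts $F^f_t$ in $\partial D$. ∎

Call $c:\mathcal N\to[\lambda k,\infty)$ *admissible* if it is bounded and continuous. For such $c$ define
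$$U_c(f)=\int_0^\infty e^{-\lambda t}\,\mathbb E^\infty\big[H(F^f_t)\mathbf 1_{\{F^f_t\notin D_c\}}\big]\,dt.$$
This function is bounded, because $H$ is bounded outside $D_c$.

**Theorem 4.5.** *We have $V=U_b$. Moreover, $b$ is the unique admissible solution $c$ of*
$$U_c\big(c(f)f\big)=0\qquad\text{for all }f\in\mathcal N.\tag{4.3}$$

## 5. Proof of Theorem 4.5

We drop the superscript of $F^f$. The first lemma uses the classical fact that the compensator of a Snell envelope is controlled by that of the obstacle (see Jacka, 1993).

**Lemma 5.1.** *We have $V=U_b$. In particular, $b$ solves (4.3).*

*Proof.* For $0<\varepsilon\le1$ put $Q_\varepsilon(f)=\varepsilon^{-1}(\mathbb E^\infty M_\varepsilon-V(f))$. Since $V\le0$ and $V(F_{\tau_D})=0$, the martingale properties of (4.2) give
$$0\le Q_\varepsilon(f)=\frac1\varepsilon\mathbb E^\infty[M_\varepsilon-M_{\varepsilon\wedge\tau_D}]\le\mathbb E^\infty\Big[\sup_{s\le1}|H(F_s)|;\ \tau_D<\varepsilon\Big].$$
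Thus $Q_\varepsilon(f)\le C(1+\|f\|)$, and $Q_\varepsilon\to0$ on $\mathcal C$ as $\varepsilon\downarrow0$.

If $f\in\operatorname{int}D$, then $wf\in D$ for some $w<1$. By (2.4),
$$|\mathbb E^\infty V(F_\varepsilon)|\le k\,\mathbb P^\infty(Z_\varepsilon<w)=o(\varepsilon).$$
Hence $Q_\varepsilon\to H$ on $\operatorname{int}D$.

The Markov property gives
$$\int_0^Te^{-\lambda t}\,\mathbb E^\infty Q_\varepsilon(F_t)\,dt=\frac1\varepsilon\int_0^T\mathbb E^\infty[M_{t+\varepsilon}-M_t]\,dt.$$
Let $\varepsilon\downarrow0$. Use Lemma 4.4(ii) and dominated convergence on the left, and continuity of $t\mapsto\mathbb E^\infty M_t$ on the right. We obtain
$$\mathbb E^\infty\int_0^Te^{-\lambda t}(H\mathbf 1_D)(F_t)\,dt=\mathbb E^\infty M_T-V(f).$$
Equivalently,
$$V(f)=e^{-\lambda T}\,\mathbb E^\infty V(F_T)+\mathbb E^\infty\int_0^Te^{-\lambda t}(H\mathbf 1_{\mathcal C})(F_t)\,dt.$$
Both $V$ and $H\mathbf 1_{\mathcal C}$ are bounded, so we may let $T\to\infty$. ∎

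For uniqueness we use the comparison scheme of Peskir (2005), in the infinite-horizon, running-cost form found in Baurdoux and Pedraza (2020, Section 5).

**Lemma 5.2.** *If $c$ is admissible and solves (4.3), then $c=b$.*

*Proof.* For every stopping time $\tau$, the strong Markov property gives
$$U_c(f)=\mathbb E^\infty\Big[\int_0^\tau e^{-\lambda t}H(F_t)\mathbf 1_{\{F_t\notin D_c\}}dt+e^{-\lambda\tau}U_c(F_\tau)\Big],\tag{5.1}$$
where the last term is zero on $\{\tau=\infty\}$.

*Step 1: $U_c=0$ on $D_c$.* Start in the closed set $D_c$ and take its exit time in (5.1). The integral vanishes. By continuity, the exit point has the form $c(f)f$ with $f\in\mathcal N$, so the last term vanishes by (4.3).

*Step 2: $U_c\ge V$.* Take the entrance time $\tau$ of $D_c$ in (5.1). Step 1 gives $U_c(f)=J(f,\tau)\ge V(f)$.

*Step 3: $c\le b$.* Suppose $b(f)<w<c(f)$. Start from $c(f)f$ and let $\tau$ be the exit time of $D$. On $\{\tau<\infty\}$ we have $U_c(F_\tau)\ge V(F_\tau)=0$. Hence (5.1) gives
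$$\mathbb E^\infty\int_0^\tau e^{-\lambda t}H(F_t)\mathbf 1_{\{F_t\notin D_c\}}dt\le0.$$
The integrand is non-negative by (4.1). The segment from $c(f)f$ to $wf$ lies in $\operatorname{int}D$. Its endpoint $wf$ lies in the open set $(\operatorname{int}D\setminus D_c)\cap\{H>0\}$. By Lemma 2.1(i) and the support property of Wiener measure, $F$ enters this set before $\tau$ with positive probability. The expectation is therefore positive, a contradiction.

*Step 4: $c\ge b$.* Suppose $c(f)<w<b(f)$, and start from $wf$. By Step 3 we have $D\subset D_c$, so $U_c(F_{\tau_D})=0$. Equation (5.1) and the optimality of $\tau_D$ give
$$0\ge V(wf)-U_c(wf)=\mathbb E^\infty\int_0^{\tau_D}e^{-\lambda t}H(F_t)\mathbf 1_{\{F_t\in D_c\}}dt.$$
The integrand is non-negative, and it is strictly positive on an initial interval of time. Since $\tau_D>0$, this is again a contradiction. ∎

This proves Theorem 4.5.

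*Proof of Theorem 3.2.* Lemmas 3.1 and 4.3 show that $\tau_k$, which is $\tau_D$ for $f=0$, is optimal. Lemma 5.1 and (5.1) give, for every $\tau$,
$$J(0,\tau)-V(0)=\mathbb E^\infty\Big[\int_0^\tau e^{-\lambda t}(H\mathbf 1_D)(F_t)\,dt-e^{-\lambda\tau}V(F_\tau)\Big].$$
Both contributions are non-negative. If $\tau$ is optimal, the second vanishes, so $\tau\ge\tau_D$.

By (2.4), $F_t\in D$ and $H(F_t)>0$ whenever $t>\tau_D$ and $Z_t>Z_{\tau_D}$. These times form an open set that a.s. accumulates at $\tau_D$. The first contribution therefore vanishes only if $\tau=\tau_D$ holds $\mathbb P^\infty$-a.s. Since $\mathbb P$ and $\mathbb P^\infty$ are equivalent on each $\mathcal F_t$, this also holds $\mathbb P$-a.s.

The set $D$ shrinks as $k$ grows, so $\tau_k$ is non-decreasing in $k$. If $k_n\to k$ monotonically, then $\tau_{k_n}$ converges to a stopping time. Bounded convergence in (3.1) shows that this limit is optimal for $k$, so it equals $\tau_k$. Thus $\mathbb P(\tau_k<\theta)=\mathbb E^\infty e^{-\lambda\tau_k}$ is continuous in $k$.

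By (4.1), $\tau_k\to0$ as $k\downarrow0$ and $\tau_k\to\infty$ as $k\to\infty$. So every $\alpha\in(0,1)$ is attained. For the corresponding $k$, any feasible rule in (1.2) that is at least as good as $\tau_k$ minimises $R_k$, and hence equals $\tau_k$. ∎

## 6. Power penalties

From now on $g(a)=a^p$ with $p>1$.

### 6.1. Integer powers

For integer $p$, take $\mathcal K$ to be the polynomials of degree below $p$ with non-negative coefficients. Put $\Phi^{(j)}_t=\lambda\int_0^t(t-u)^jZ_tZ_u^{-1}du$, so that $\Phi^{(0)}=\Phi$. Then
$$F^0_t(s)=p\sum_{j<p}\binom{p-1}{j}\Phi^{(j)}_ts^{p-1-j}.$$
Itô's formula gives the familiar recursions
$$d\Phi_t=\lambda(1+\Phi_t)\,dt+\mu\Phi_t\,dX_t,\qquad d\Phi^{(j)}_t=\big(j\Phi^{(j-1)}_t+\lambda\Phi^{(j)}_t\big)dt+\mu\Phi^{(j)}_t\,dX_t\quad(j\ge1).$$

For $p=2$, let $A_t=\Phi^{(1)}_t/\Phi_t$ be the posterior mean age of the change, given that it has occurred. Then $F^0_t(s)=2\Phi_t(A_t+s)$, and the optimal alarm is
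$$\tau_k=\inf\{t>0:\Phi_t\ge\beta(A_t)\},\qquad \frac{\lambda k}{2a}\le\beta(a)\le\frac{qk}{2a}.$$
The curve $\beta$ is continuous and non-increasing, so less evidence is required when the suspected change is older. It is the only continuous curve within these bounds that satisfies
$$\int_0^\infty e^{-\lambda t}\,\mathbb E^\infty\big[(2\Phi_tA_t-\lambda k)\mathbf 1_{\{\Phi_t<\beta(A_t)\}}\big]dt=0$$
for every $a>0$, when $(\Phi,A)$ starts from $(\beta(a),a)$.

### 6.2. The number of statistics required

An infinite-dimensional filter does not by itself exclude a finite-dimensional description of the optimal rule. To address this, say that a rule $\tau$ is *carried by $d$ statistics at time $t>0$* if there are a $C^1$ map $\Sigma:C[0,t]\to\mathbb R^d$ and a Borel map $\Theta$ such that
$$\tau=t+\Theta\big(\Sigma(X|_{[0,t]}),\,X_{t+\cdot}-X_t\big)\qquad\mathbb P\text{-a.s. on }\{\tau>t\}.\tag{6.1}$$
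Shiryaev's rule $T_\alpha=\inf\{t:1+\Phi_t\ge1/\alpha\}$ has false alarm probability $\alpha$ and is carried by one statistic.

**Theorem 6.1.** *Fix $k,t>0$. If $p$ is an integer, the least number of statistics that carry $\tau_k$ at time $t$ is $p$. Otherwise no finite number suffices. In particular, $T_\alpha$ solves neither (1.1) nor (1.2), whatever the parameters.*

*Proof.* For integer $p$, Section 6.1 supplies $p$ statistics. Suppose now that (6.1) holds, and put $n=d+1$. If $p$ is an integer, suppose also that $n\le p$. We derive a contradiction.

*Step 1: two histories with the same continuation rule.* Put $e_i(u)=t^i-(t-u)^i$ for $1\le i\le n$. Under Wiener measure on $[0,t]$ we can write $X=X^\circ+\sum_i\zeta_ie_i$, where $\zeta$ is a non-degenerate Gaussian vector independent of $X^\circ$.

By conditioning on $\{\theta\le t\}$, we see that (6.1) holds for Wiener-almost every past with $\tau_k>t$ and $\mathbb P^0$-almost every continuation. By Lemma 4.4(i) and Fubini's theorem, we can fix a path $x^\circ$ with two properties. First, the open set
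$$O=\Big\{z\in\mathbb R^n:\ \tau_k>t\text{ along }x^\circ+\sum_iz_ie_i\Big\}$$
is non-empty. Second, for almost every $z\in O$, (6.1) holds for $\mathbb P^0$-almost every continuation.

The map $z\mapsto\Sigma(x^\circ+\sum_i z_ie_i)$ is $C^1$ from $O$ to $\mathbb R^{n-1}$. Near a point of maximal rank it is independent of one coordinate, after a $C^1$ change of variables. By Fubini's theorem it is not injective on any subset of $O$ of full measure. So there are $z\ne\tilde z$ whose states $f,\tilde f\in\mathcal C$ at time $t$ give $\mathbb P^0$-a.s. the same entrance time $\tau$ of $D$.

*Step 2: the two states are eventually ordered.* Let $\ell(a)>0$ be the value of $\lambda Z_t/Z_{t-a}$ along $x^\circ$. By (2.3),
$$f(s)-\tilde f(s)=p\int_0^t(a+s)^{p-1}w(a)\,da,\qquad w(a)=\ell(a)\big(e^{\mu\sum z_ia^i}-e^{\mu\sum\tilde z_ia^i}\big).$$
For $a>0$, the function $w$ has the sign of the non-zero polynomial $P(a)=\sum_i(z_i-\tilde z_i)a^{i-1}$. Thus $\int_0^tPw\,da>0$, and some moment $m_j=\int_0^ta^jw\,da$ with $j\le n-1$ is non-zero. For the least such $j$, the binomial series gives
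$$f(s)-\tilde f(s)\sim p\binom{p-1}{j}m_j\,s^{p-1-j},\qquad s\to\infty.$$
The binomial coefficient is non-zero by our assumption on $n$. After relabelling, $f>\tilde f$ on some interval $[T,\infty)$.

*Step 3: contradiction.* By Lemmas 2.1(ii) and 4.4(i), $\mathbb P^0(T<\tau<\infty)>0$. On this event $F^{\tilde f}_\tau\in D$, and
$$F^f_\tau-F^{\tilde f}_\tau=Z_\tau\,(f-\tilde f)(\tau+\cdot)>0.$$
Lemma 4.2 puts $F^f_\tau$ in $\operatorname{int}D$. This is impossible at the first entrance time of a continuous path started outside $D$.

The last assertion of the theorem follows from uniqueness in Theorem 3.2. ∎

### 6.3. The loss of Shiryaev's rule

For a rule $\tau$ write $\Delta_p(\tau)=(\mathbb E[((\tau-\theta)^+)^p])^{1/p}$.

**Theorem 6.2.** *Fix $\lambda,\mu>0$ and $p>1$. As $\alpha\downarrow0$,*
$$\Delta_p(T_\alpha)-\min_{\mathbb P(\tau<\theta)\le\alpha}\Delta_p(\tau)\ \sim\ \frac{(p-1)^2\mu^2}{2q^2\log(1/\alpha)}.$$

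Thus Shiryaev's rule, although never optimal, has vanishing additive loss. The proof is in the Appendix. It also constructs an explicit rule that is within $o(1/\log(1/\alpha))$ of the optimum.

## Appendix: proof of Theorem 6.2

We run every rule until the odds are within a constant factor of Shiryaev's threshold. We then use Wald's identity to reduce the remaining problem to a pointwise minimisation, as in the generalised parking method (see Beibel, 2000).

Put
$$h=\log(1/\alpha),\quad \bar a=h/q,\quad x_0=\log(4q/\lambda),\quad \varepsilon=e^{x_0}\alpha,\quad \sigma=T_\varepsilon,\quad a=(\sigma-\theta)^+.$$
Call a quantity *negligible* if it is $O(h^{-N})$ for every $N$. Write $O_*(u)$ for a random variable whose $L^m$ norm is $O(u)$ for every $m<\infty$.

Let $\tilde{\mathbb P}=\mathbb P(\,\cdot\mid\theta\le\sigma)$. Since $\mathbb P(\theta>\sigma\mid\mathcal F_\sigma)=\varepsilon$ is constant, $\tilde{\mathbb P}=\mathbb P$ on $\mathcal F_\sigma$. Also $\tilde{\mathbb P}\le2\mathbb P$ for small $\alpha$. Under $\tilde{\mathbb P}$, the process $\tilde Y_s=Y_{\sigma+s}-Y_\sigma$ is a Brownian motion with drift $q$ and variance rate $\mu^2$, independent of $(\mathcal F_\sigma,\theta)$. Let $\rho_x$ be its first passage time to $x>0$. The norm $\|\cdot\|_2$ refers to $\tilde{\mathbb P}$.

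**Step 1: fluctuations of $\sigma$.** Under $\mathbb P$,
$$\log\Phi_t=qt+\mu B_t+\xi_t,\qquad \xi_t=\log\Big(\lambda\int_0^te^{-Y_u}du\Big)-\mu^2(t\wedge\theta).$$
The variable $\xi^*=\sup_{t\ge1}|\xi_t|$ has all moments. Indeed, for $t\ge1$ the integral lies between $\exp(-\sup_{u\le1}Y_u)$ and $e^{\mu^2\theta}\int_0^\infty e^{-qu-\mu B_u}du$, and the last integral has mean $1/\lambda$.

For $t\le\sigma$ we have $qt\le q+h+\mu|B_t|+\xi^*$. The Burkholder–Davis–Gundy inequality, applied first at $\sigma\wedge n$, gives $\sigma=O_*(h)$ and $B_\sigma=O_*(\sqrt h)$. Since $\sup_{t\le1}\Phi_t$ is integrable, $\mathbb P(\sigma<1)=O(\alpha)$. Consequently
$$q\sigma=h-\mu B_\sigma+O_*(1).$$
Moreover, $\mathbb E(B_\sigma-B_{\bar a})^2=\mathbb E|\sigma-\bar a|=O(\sqrt h)$. Hence
$$\mathbb E\sigma=\bar a+O(1),\qquad \operatorname{Var}\sigma\sim\mu^2h/q^3,\qquad a=\sigma+O_*(1)=\bar a+O_*(\sqrt h).$$

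Define
$$G=\tilde{\mathbb E}g'(a),\qquad \delta=G^{-1}\tilde{\mathbb E}[g'(a)\mid\mathcal F_\sigma]-1,\qquad \chi(u)=(1+u)\log(1+u)-u\ge0.$$
For $u\ge0$ we have $|u^{p-1}-1-(p-1)(u-1)|\le C(u-1)^2(1+u)^p$. Taking $u=a/\bar a$ yields $G\sim p\bar a^{p-1}$ and
$$\delta=(p-1)(\sigma-\mathbb E\sigma)/\bar a+O_*(1/h).$$
Since $|\chi(u)-u^2/2|\le C|u|^3$ for $u\ge-1$, we conclude that
$$\tilde{\mathbb E}\delta=0,\qquad \tilde{\mathbb E}\chi(\delta)\sim\frac{(p-1)^2\mu^2}{2qh}.\tag{A.1}$$
For fixed $\eta>0$, the events $\{|\delta|>\eta\}$ and $\{|a/\bar a-1|>\eta\}$ have negligible probability.

**Step 2: reduction to rules that stop after $\sigma$.** Choose $k=(1-\varepsilon)G/(q\alpha)$. On $\{\tau_k<\sigma\}$, (4.1) gives, for small $\alpha$,
$$\mathbb E[g'(a)\mid\mathcal F_{\tau_k}]\ge\frac{\Psi_{\tau_k}}{1+\Phi_{\tau_k}}\ge\varepsilon\lambda k=4(1-\varepsilon)G\ge3G.$$
Therefore $G\,\mathbb P(\tau_k<\sigma)\le\mathbb E(g'(a)-2G)^+$, which is negligible. We also have
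$$R_k(\tau_k\vee\sigma)\le R_k(\tau_k)+\mathbb E[g(a);\tau_k<\sigma],\tag{A.2}$$
and the last term is negligible by the Cauchy–Schwarz inequality.

Consider a rule $\sigma+S$ with $S\ge0$ and finite risk. Given $\mathcal F_\sigma$ and $\{\theta>\sigma\}$, the future is a copy of the original model. By (2.1), the false alarm probability of the rule is $\varepsilon\,\tilde{\mathbb E}e^{-\tilde Y_S}$. Hence
$$R_k(\sigma+S)\ge(1-\varepsilon)\Lambda(S),\qquad \Lambda(S):=\tilde{\mathbb E}\Big[\frac Gq e^{x_0-\tilde Y_S}+g(a+S)\Big].\tag{A.3}$$
The omitted term is the delay penalty on $\{\theta>\sigma\}$. It is $O(\varepsilon)$ if $S\le\rho_{x_0+1}$.

Put $v=\tilde Y_S-x_0$ and $\kappa(s)=g(a+s)-g(a)-g'(a)s$. Given $\mathcal F_\sigma$, the variables $S$ and $a$ are independent under $\tilde{\mathbb P}$. Wald's identity thus gives $\tilde{\mathbb E}[g'(a)S]=(G/q)\,\tilde{\mathbb E}[(1+\delta)\tilde Y_S]$. It follows that
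$$\Lambda(S)-\Lambda(\rho_{x_0})=\frac Gq\,\tilde{\mathbb E}\big[e^{-v}-1+(1+\delta)v\big]+\tilde{\mathbb E}\big[\kappa(S)-\kappa(\rho_{x_0})\big].\tag{A.4}$$
The function $\kappa$ is non-negative and increasing. On $\{|a/\bar a-1|\le1/2\}$ it satisfies $\kappa'(s)\le C(G/h)(1+s)^p$. Hence, for $S_1,S_2\le\rho_{x_0+1}$ and up to negligible errors,
$$\|\kappa(S_1)\|_2\le C\,\frac Gh,\qquad \big|\tilde{\mathbb E}[\kappa(S_1)-\kappa(S_2)]\big|\le C\,\frac Gh\,\|S_1-S_2\|_2.\tag{A.5}$$

**Step 3: lower bound.** Fix $\eta\in(0,1)$. The minimum of $e^{-v}-1+(1+\delta)v$ over $v\in\mathbb R$ is $-\chi(\delta)$. If $v<-\eta$ and $|\delta|\le\eta/4$, the expression is at least $v^2/2-|\delta v|\ge\eta^2/4$. If $v\ge-\eta$, then $S\ge\rho_{x_0-\eta}$, and so $\kappa(S)\ge\kappa(\rho_{x_0-\eta})$.

Write $\pi=\tilde{\mathbb P}(v<-\eta)$, and note that $\|\rho_{x_0}-\rho_{x_0-\eta}\|_2\le C\sqrt\eta$. By (A.4), (A.5) and the Cauchy–Schwarz inequality, up to a negligible error independent of $S$,
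$$\Lambda(S)-\Lambda(\rho_{x_0})\ge-\frac Gq\tilde{\mathbb E}\chi(\delta)+\frac{G\eta^2}{4q}\pi-C\frac Gh\big(\sqrt\pi+\sqrt\eta\big).$$
The two terms containing $\pi$ sum to at least $-CG/(\eta h)^2$. Letting $h\to\infty$ and then $\eta\downarrow0$ gives
$$\inf_S\Lambda(S)\ge\Lambda(\rho_{x_0})-\frac Gq\tilde{\mathbb E}\chi(\delta)-o(G/h).\tag{A.6}$$

**Step 4: a matching rule.** Define
$$\hat\delta=\delta\mathbf 1_{\{|\delta|\le1/4\}}-\tilde{\mathbb E}[\delta;|\delta|\le1/4],\qquad x=x_0-\log(1+\hat\delta).$$
The level $x$ is $\mathcal F_\sigma$-measurable, and it lies in $(0,x_0+1)$ for small $\alpha$. The rule $\sigma+\rho_x$ has false alarm probability $\varepsilon\,\tilde{\mathbb E}e^{-x}=\alpha$. All $L^m$ norms of $\hat\delta-\delta$ are negligible, and $\|\rho_x-\rho_{x_0}\|_2\to0$. So (A.4) and (A.5) give
$$\Lambda(\rho_x)=\Lambda(\rho_{x_0})-\frac Gq\tilde{\mathbb E}\chi(\delta)+o(G/h).\tag{A.7}$$

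**Step 5: comparison with $T_\alpha$.** Put $S_0=T_\alpha-\sigma$ and $x_1=\log((\alpha^{-1}-1)/\Phi_\sigma)=x_0+O(\alpha)$. Since
$$\Phi_{\sigma+s}=e^{\tilde Y_s}\Big(\Phi_\sigma+\lambda\int_0^se^{-\tilde Y_u}du\Big),$$
we have $S_0\le\rho_{x_1}$. Wald's identity gives
$$q\,\tilde{\mathbb E}(\rho_{x_1}-S_0)=\tilde{\mathbb E}\log\Big(1+\frac{\lambda}{\Phi_\sigma}\int_0^{S_0}e^{-\tilde Y_u}du\Big)\le\frac1{\Phi_\sigma}.$$
Thus $\tilde{\mathbb E}|S_0-\rho_{x_0}|=O(\alpha)$. All higher moments are bounded, so $\tilde{\mathbb E}|g(a+S_0)-g(a+\rho_{x_0})|$ is negligible. Both $T_\alpha$ and $\sigma+\rho_{x_0}$ have false alarm probability $\alpha$. Hence $R_k(T_\alpha)-(1-\varepsilon)\Lambda(\rho_{x_0})$ is negligible.

Every feasible rule satisfies $\Delta_p(\tau)^p+k\alpha\ge R_k(\tau_k)$. Combine this with (A.2), (A.3) and (A.6) for one inequality, and use the feasible rule of (A.7) for the other. We obtain
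$$\Delta_p(T_\alpha)^p-\min_{\mathbb P(\tau<\theta)\le\alpha}\Delta_p(\tau)^p=\frac Gq\tilde{\mathbb E}\chi(\delta)+o(G/h).$$
Both terms on the left are asymptotic to $\bar a^p$. Passing to $p$-th roots divides their difference by $(1+o(1))p\bar a^{p-1}\sim G$. The theorem now follows from (A.1). ∎
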